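\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the endpoint resolvent estimate]{A short proof of the endpoint resolvent estimate\\ on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p\to L^{p'}$ resolvent estimate for the Laplacian on a compact manifold at $p=2(n+1)/(n+3)$. An average of the resolvent over the spectral parameter is bounded by complex interpolation, and an elementary inequality shows that this average controls the resolvent itself. No oscillatory integral theorem, spectral cluster bound or microlocalization is used.
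\end{abstract}

\maketitle

\section{Introduction and main result}

The uniform Sobolev inequalities of Kenig, Ruiz and Sogge \cite{KRS} say that the Laplacian in $\R^n$ satisfies
\begin{equation}\label{eq:krs}
\|(-\Delta-z)^{-1}\|_{L^p\to L^{p'}}\le C|z|^{n/p-n/2-1},
\qquad \frac{2n}{n+2}\le p\le\frac{2(n+1)}{n+3},\quad p>1,
\end{equation}
with $C$ independent of $z\in\C\setminus[0,\infty)$. On a compact manifold there are eigenvalues, and $z$ has to stay away from them. Let $\sqrt z$ denote the root in the upper half-plane. Dos Santos Ferreira, Kenig and Salo \cite{DKS} obtained the analogue of \eqref{eq:krs} at the lower endpoint for $\im\sqrt z\ge\delta$, and Bourgain, Shao, Sogge and Yao \cite{BSSY} showed that this region is essentially optimal on the sphere. The upper endpoint was reached by Frank and Schimmer \cite{FS} and, independently, by Burq, Dos Santos Ferreira and Krupchyk \cite{BDK}. This note gives a simpler proof of their result, which reads as follows.

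\begin{theorem}\label{thm}
Let $\Delta$ be the Laplace--Beltrami operator of a smooth compact Riemannian manifold $M$ without boundary, of dimension $n\ge2$. For every $\delta>0$ there is a $C$ such that
$$
\|(-\Delta-z)^{-1}f\|_{2(n+1)/(n-1)}\le C|z|^{-\frac1{n+1}}\|f\|_{2(n+1)/(n+3)}
$$
whenever $\im\sqrt z\ge\delta$ and $f\in L^{2(n+1)/(n+3)}(M)$.
\end{theorem}

The earlier proofs rest on substantial $L^p$ estimates. In \cite{FS} a parametrix is cut into dyadic pieces, which are bounded by the Carleson--Sj\"olin theorem and summed in Lorentz spaces; a second oscillatory integral estimate handles the remainder. The proof in \cite{BDK} goes through a microlocal factorization and semiclassical Strichartz estimates. Cuenin \cite{C1} deduces the theorem from Sogge's spectral cluster bounds \cite{S88} by microlocalization and the Christ--Kiselev lemma (see \cite{CS} for a Schatten class version). Closest to our argument is Cuenin's note \cite{C2}. There the parametrix is treated by complex interpolation, its remainder is bounded by an oscillatory integral theorem of Frank and Sabin, and the resulting error is absorbed with the help of the imaginary part of the resolvent.

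Our proof has two parts. Write $z=\zeta^2$. In Section \ref{sec:had} we average the complex powers $(-\Delta-\zeta^2)^{-s}$ over real translates of $\zeta$, with a band-limited weight. The averages are still functions of the Laplacian, so for $\re s=0$ the spectral theorem bounds them on $L^2$. They also involve the wave equation only for short times. For $\re s=(n+1)/2$ their kernels are therefore one-dimensional Fourier integrals of the bounded functions $(t^2-d(x,y)^2)_+^{j+\ii\im s}$, up to a harmless error, and two integrations by parts estimate them. Interpolation then bounds the averaged resolvent. In Section \ref{sec:res} we observe that the difference between $\zeta(-\Delta-\zeta^2)^{-1}$ and its average is dominated by the imaginary part \emph{of the average}. Hence no separate $L^p$ estimate for a remainder is needed.

Apart from textbook facts, the only result we quote is Stein's interpolation theorem. We also use Hadamard's classical expansion of the wave kernel, whose derivation is included in the appendix. Sogge's cluster bound at the critical exponent is a consequence of the theorem (see \cite[Lemma 10]{FS}) and is not an input.

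The individual devices are known. Interpolating between complex powers of the resolvent is the method of \cite{KRS}; Guillarmou and Hassell \cite{GH} adapted it to non-trapping manifolds. The averaged resolvent is essentially the local term of \cite{BSSY}, where the complementary term is estimated by cluster bounds. The kernels $(t^2-d^2)_+^\alpha$ are those of M.~Riesz's complex powers of the wave operator \cite{R}, and Strichartz \cite{Str} used them for interpolation in flat space. Lemma \ref{lem:harnack} is a form of Harnack's inequality. What appears to be new is the choice of the averaged powers as the analytic family, together with the use of that lemma to dispose of the remainder.

\section{Hadamard parametrix}\label{sec:had}

Throughout, $p=2(n+1)/(n+3)$, and $\epsilon>0$ is a fixed number smaller than the injectivity radius of $M$. We write $d=d(x,y)$ for the distance and $\mathrm{d}y$ for the volume element. The goal of this section is the following bound, in which $\zeta$ may be arbitrarily close to the real axis.

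\begin{proposition}\label{prop}
Let $\phi$ be a Schwartz function on $\R$ such that $\rho(t)=\int\phi(\tau)\e^{\ii\tau t}\dd\tau$ is supported in $(-\epsilon,\epsilon)$. Then, with a constant depending only on $M$, $\epsilon$ and $\phi$,
$$
\left\|\int_\R\phi(\tau)\big(-\Delta-(\zeta+\tau)^2\big)^{-1}\dd\tau\right\|_{L^p\to L^{p'}}\lesssim|\zeta|^{-\frac2{n+1}}
\qquad\text{for all }\im\zeta>0.
$$
\end{proposition}

We first fix some notation. Convolutions are taken on the half-line, that is, $(a*b)(u)=\int_0^ua(u-v)b(v)\dd v$. For $\re\alpha>-1$ let $\chi^\alpha(u)=u_+^\alpha/\Gamma(\alpha+1)$. By the beta integral, $\chi^\beta*\chi^\alpha=\chi^{\alpha+\beta+1}$. Given $x\in M$ and a function $F$ that is smooth on $\{y: d(x,y)\le\epsilon\}$, put, for $0<u<\epsilon^2$,
\begin{equation}\label{eq:J}
J_\alpha[F](u)=\int_M\chi^\alpha(u-d^2)F(y)\dd y
=u^{\alpha+n/2}\int_0^1\chi^\alpha(1-v)\,v^{n/2-1}A(uv)\dd v .
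\end{equation}
The second expression comes from polar coordinates about $x$. In it, $A(v)=\frac12\int_{\Sph^{n-1}}(\Theta F)(\sqrt v\,\omega)\dd\omega$, where $\Theta$ is the volume density in normal coordinates. The function $A$ is smooth on $[0,\epsilon^2]$, being a smooth even function of $\sqrt v$. Integration by parts near $v=1$ continues the last integral in \eqref{eq:J} to a function that is entire in $\alpha$ and smooth in $u\in[0,\epsilon^2]$. This defines $J_\alpha[F]$ for all $\alpha\in\C$. We have
\begin{equation}\label{eq:conv}
\chi^\beta*J_\alpha[F]=J_{\alpha+\beta+1}[F]
\qquad\text{if }\re\beta>-1,\ \re\alpha>-n/2-1,
\end{equation}
by Fubini's theorem when $\re\alpha>-1$, and by analytic continuation in general. Finally, for $\mu\ge0$ let $W_\mu(u)=\sin(\mu\sqrt u)/\mu$, with $W_0(u)=\sqrt u$.

We need three lemmas. The first is Hadamard's expansion of the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$, applied to an eigenfunction. See \cite[Section 17.4]{H}, \cite[Sections 2.4 and 3.1]{S14}, or the appendix.

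\begin{lemma}\label{lem:had}
There are smooth functions $a_0,\dots,a_N$ on $\{(x,y):d\le\epsilon\}$ and a function $r(t,x,y)$, with $r,\partial_tr,\partial_t^2r$ continuous on $[0,\epsilon]\times M\times M$, that have the following property. If $-\Delta f=\mu^2f$, then for all $x\in M$ and $0<u<\epsilon^2$,
$$
W_\mu(u)f(x)=\sum_{j=0}^NJ_{j-\frac{n-1}2}[a_j(x,\cdot)f](u)+\int_Mr(\sqrt u,x,y)f(y)\dd y .
$$
\end{lemma}

The second lemma expresses powers of the resolvent through $W_\mu$. If $\im\zeta>0$, then $\mu^2-\zeta^2\notin(-\infty,0]$, and we use the principal branch of the power.

\begin{lemma}\label{lem:laplace}
For $\mu\ge0$, $\im\zeta>0$ and $\re s>1$,
$$
(\mu^2-\zeta^2)^{-s}=\frac{4^{1-s}}{\Gamma(s)}\int_0^\infty\e^{\ii\zeta t}\,(\chi^{s-2}*W_\mu)(t^2)\dd t .
$$
\end{lemma}

\begin{proof}
Since $|W_\mu(u)|\le\sqrt u$, the integral converges absolutely and is analytic in $\zeta$ and $s$. So we may assume that $s$ is real and that $\zeta=\ii\eta$ with $\eta>\mu$. The duplication formula for $\Gamma$ gives
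$$
W_\mu=\frac{\sqrt\pi}2\sum_{k\ge0}\frac{(-\mu^2/4)^k}{k!}\chi^{k+1/2},
\qquad
\int_0^\infty\e^{-\eta t}\chi^{a-1/2}(t^2)\dd t=\frac{4^a\,\Gamma(a)}{2\sqrt\pi\,\eta^{2a}}\quad(a>0).
$$
We have $\chi^{s-2}*\chi^{k+1/2}=\chi^{k+s-1/2}$. Integrating term by term, the right side in the lemma becomes the absolutely convergent binomial series
$$
\sum_{k\ge0}\frac{\Gamma(k+s)}{k!\,\Gamma(s)}(-\mu^2)^k\eta^{-2k-2s}=(\mu^2+\eta^2)^{-s}.\qedhere
$$
\end{proof}

The third lemma is the only place where oscillation is exploited.

\begin{lemma}\label{lem:ibp}
Let $b\in C^2(0,\infty)$ vanish for large $v$ and satisfy $|b^{(k)}(v)|\le Bv^{-k}$ for $k=0,1,2$. Then $\left|\int_0^\infty\e^{\ii\zeta v}b(v)\dd v\right|\le4B/|\zeta|$ for $\im\zeta>0$.
\end{lemma}

\begin{proof}
Let $a=1/|\zeta|$. The interval $(0,a)$ contributes at most $Ba$. Two integrations by parts bound the rest by $a|b(a)|+a^2|b'(a)|+a^2\int_a^\infty|b''|\le3Ba$.
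\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $\sigma=(n+1)/2$, and for $0\le\re s\le\sigma$ define
$$
T_s=m_s(\sqrt{-\Delta}),\qquad m_s(\mu)=\int_\R\phi(\tau)\big(\mu^2-(\zeta+\tau)^2\big)^{-s}\dd\tau .
$$
The operator to be estimated is $T_1$.

\emph{Step 1. The line $\re s=0$.} Since $|\mu^2-(\zeta+\tau)^2|\ge(\im\zeta)^2$, we have
$$
\|T_s\|_{L^2\to L^2}\le\sup_{\mu\ge0}|m_s(\mu)|\le\|\phi\|_1(\im\zeta)^{-2\re s}\e^{\pi|\im s|}.
$$
By dominated convergence in the eigenfunction expansion, $s\mapsto\langle h,T_sf\rangle$ is continuous in the strip and analytic in its interior, for all $f,h\in L^2$. Moreover,
\begin{equation}\label{eq:L2}
\|T_{\ii\gamma}\|_{L^2\to L^2}\le\|\phi\|_1\e^{\pi|\gamma|},\qquad\gamma\in\R.
\end{equation}

\emph{Step 2. The line $\re s=\sigma$.} Let $s=\sigma+\ii\gamma$, and note that $\sigma>1$. We apply Lemma \ref{lem:laplace} with $\zeta+\tau$ in place of $\zeta$ and integrate against $\phi(\tau)$. This gives
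$$
m_s(\mu)=\frac{4^{1-s}}{\Gamma(s)}\int_0^\epsilon\rho(t)\e^{\ii\zeta t}\,(\chi^{s-2}*W_\mu)(t^2)\dd t .
$$
Now convolve the identity of Lemma \ref{lem:had} with $\chi^{s-2}$. By \eqref{eq:conv}, the index $j-\frac{n-1}2$ turns into $j+\ii\gamma$, for which \eqref{eq:J} is an ordinary integral. Thus, if $-\Delta f=\mu^2f$ and $0<t<\epsilon$, then $(\chi^{s-2}*W_\mu)(t^2)f(x)=\int_Mk_s(t,x,y)f(y)\dd y$, where
$$
k_s(t,x,y)=\sum_{j=0}^Na_j(x,y)\frac{(t^2-d^2)_+^{j+\ii\gamma}}{\Gamma(j+1+\ii\gamma)}
+\frac{t^{n-1+2\ii\gamma}}{\Gamma(s-1)}\int_0^1(1-v)^{s-2}r(t\sqrt v,x,y)\dd v .
$$
This function is bounded, and the eigenfunctions span $L^2$. Hence $T_s$ has the integral kernel
$$
K_s(x,y)=\frac{4^{1-s}}{\Gamma(s)}\int_0^\epsilon\rho(t)\e^{\ii\zeta t}k_s(t,x,y)\dd t .
$$

We estimate the terms of $k_s$ one at a time. The $j$-th term vanishes unless $d<\epsilon$. In that case we substitute $t=d+v$, note that $|\e^{\ii\zeta d}|\le1$, and apply Lemma \ref{lem:ibp} to
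$$
b(v)=\rho(d+v)\,v^{j+\ii\gamma}(v+2d)^{j+\ii\gamma}.
$$
For the last term we apply the lemma to
$$
b(t)=\rho(t)\,t^{n-1+2\ii\gamma}\int_0^1(1-v)^{s-2}r(t\sqrt v,x,y)\dd v .
$$
These functions are bounded and are supported in $(0,\epsilon)$. By the product rule, and since $v+2d\ge v$, they satisfy the hypothesis of the lemma with $B\lesssim(1+|\gamma|)^2$, uniformly in $x$ and $y$. By Stirling's formula, each reciprocal Gamma factor is at most $\e^{\pi|\gamma|/2}$ times a polynomial in $|\gamma|$. Therefore
\begin{equation}\label{eq:Linfty}
\|T_{\sigma+\ii\gamma}\|_{L^1\to L^\infty}\le\sup_{x,y}|K_s(x,y)|\lesssim\e^{4|\gamma|}\,|\zeta|^{-1}.
\end{equation}

\emph{Step 3. Interpolation.} We use the following case of Stein's theorem \cite[Chapter V, Theorem 4.1]{SW}. Let $T_s$, $0\le\re s\le\sigma$, be bounded operators on $L^2$ whose matrix elements are continuous, analytic in the open strip, and $O(\e^{c|\im s|})$. Suppose that
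$$
\|T_{\ii\gamma}\|_{L^2\to L^2}\le A_0\e^{c|\gamma|},\qquad
\|T_{\sigma+\ii\gamma}\|_{L^1\to L^\infty}\le A_1\e^{c|\gamma|}.
$$
Then $\|T_{\theta\sigma}\|_{L^q\to L^{q'}}\le C_{c,\sigma,\theta}\,A_0^{1-\theta}A_1^\theta$ for $0<\theta<1$ and $1/q=(1+\theta)/2$.

We take $\theta=1/\sigma=2/(n+1)$, so that $q=p$. Then \eqref{eq:L2} and \eqref{eq:Linfty} give $\|T_1\|_{L^p\to L^{p'}}\lesssim|\zeta|^{-2/(n+1)}$.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

It remains to undo the averaging. Fix $\phi=|\widehat\psi|^2$, where $\psi\in C_0^\infty((-\epsilon/2,\epsilon/2))$ is normalized so that $\int\phi=1$. Then $\phi\ge0$, and both $\phi(\tau)$ and $\tau\phi(\tau)$ satisfy the assumption of Proposition \ref{prop}. For $\mu\ge0$ put
$$
g(\mu)=\frac{\zeta}{\mu^2-\zeta^2},\qquad
\widetilde g(\mu)=\int_\R\phi(\tau)\frac{\zeta+\tau}{\mu^2-(\zeta+\tau)^2}\dd\tau .
$$
From now on, implicit constants may also depend on $\delta$.

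\begin{lemma}\label{lem:harnack}
If $\im\zeta\ge\delta$, then $|g(\mu)-\widetilde g(\mu)|\lesssim\im\widetilde g(\mu)$, uniformly in $\mu$ and $\zeta$.
\end{lemma}

\begin{proof}
Let $w$ be either of the numbers $\pm\mu-\zeta$. By partial fractions, $2g(\mu)$ is the sum of the two values of $1/w$, and $2\widetilde g(\mu)$ is the sum of the two values of $\int\phi(\tau)(w-\tau)^{-1}\dd\tau$. Both $|w|$ and $|w-\tau|$ are at least $\delta$, so their ratio lies between $1/\kappa$ and $\kappa$, where $\kappa=1+|\tau|/\delta$. It follows that
$$
\left|\frac1w-\frac1{w-\tau}\right|\le\frac{|\tau|\kappa}{|w|^2},
\qquad
\im\frac1{w-\tau}=\frac{\im\zeta}{|w-\tau|^2}\ge\frac{\delta\kappa^{-2}}{|w|^2}.
$$
Integrate both inequalities against $\phi(\tau)$ and add over the two values of $w$. This gives the claim, with constant $\int\phi|\tau|\kappa\dd\tau\big/\int\phi\,\delta\kappa^{-2}\dd\tau$.
\end{proof}

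\begin{proof}[Proof of Theorem \ref{thm}]
Let $\zeta=\sqrt z$, and set
$$
G=g(\sqrt{-\Delta})=\zeta(-\Delta-z)^{-1},\qquad \widetilde G=\widetilde g(\sqrt{-\Delta}).
$$
We apply Proposition \ref{prop} with the weights $\phi(\tau)$ and $\tau\phi(\tau)$. Since $|\zeta|\ge\delta$,
$$
\|\widetilde G\|_{L^p\to L^{p'}}\lesssim(|\zeta|+1)|\zeta|^{-\frac2{n+1}}\lesssim|\zeta|^{1-\frac2{n+1}}.
$$
Let $f,h\in L^2(M)$ have coefficients $f_k,h_k$ in an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\mu_k^2$. By Lemma \ref{lem:harnack} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle h,(G-\widetilde G)f\rangle|
&\lesssim\sum_k\im\widetilde g(\mu_k)\,|h_k||f_k|\\
&\le|\langle h,\widetilde Gh\rangle|^{1/2}\,|\langle f,\widetilde Gf\rangle|^{1/2}
\le\|\widetilde G\|_{L^p\to L^{p'}}\|h\|_p\|f\|_p .
\end{align*}
As $L^2(M)$ is dense in $L^p(M)$, we conclude that
$$
\|G\|_{L^p\to L^{p'}}\lesssim\|\widetilde G\|_{L^p\to L^{p'}}\lesssim|\zeta|^{1-\frac2{n+1}}.
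$$
Dividing by $|\zeta|=|z|^{1/2}$ proves the theorem.
\end{proof}

\begin{remark}
The other exponents $2n/(n+2)<p<2(n+1)/(n+3)$ in \eqref{eq:krs} are obtained by taking $n/2<\sigma<(n+1)/2$ in the proof of Proposition \ref{prop}. With $\beta=2\sigma-n-1\in(-1,0)$, the functions in Step 2 then satisfy $|b^{(k)}(v)|\lesssim(1+|\gamma|)^2v^{\beta-k}$. The proof of Lemma \ref{lem:ibp} gives $|\zeta|^{-1-\beta}$ in place of $|\zeta|^{-1}$. Interpolation yields the bound $|\zeta|^{n/\sigma-2}=|z|^{n/p-n/2-1}$ for $1/p=1/2+1/(2\sigma)$, and the argument of this section does not depend on $p$.
\end{remark}

\section*{Appendix}

For completeness we prove Lemma \ref{lem:had}, following Hadamard's construction as presented in \cite{H,S14}. Fix $x$ and use normal coordinates $y$ centered at $x$; all spatial derivatives act on $y$. Write $D=y\cdot\partial_y$ and $\alpha_j=j-\frac{n-1}2$.

We have $\nabla d^2=2D$, $|\nabla d^2|^2=4d^2$ and $\Delta d^2=2n+2D\log\Theta$. Also $u\chi^{\alpha-2}(u)=(\alpha-1)\chi^{\alpha-1}(u)$. For smooth $a$ and $\re\alpha>2$, the chain rule therefore gives
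$$
(\partial_t^2-\Delta)\big(a\,\chi^\alpha(t^2-d^2)\big)=(L_\alpha a)\,\chi^{\alpha-1}(t^2-d^2)-(\Delta a)\,\chi^\alpha(t^2-d^2),
$$
where $L_\alpha a=4\Theta^{-1/2}\big(D+\alpha+\tfrac{n-1}2\big)(\Theta^{1/2}a)$. Integrate this against $f$, where $-\Delta f=\mu^2f$, and continue analytically in $\alpha$. For all $\alpha\in\C$ and $0<t<\epsilon$ we get
\begin{equation}\label{eq:box}
(\partial_t^2+\mu^2)\big(J_\alpha[af](t^2)\big)=J_{\alpha-1}[(L_\alpha a)f](t^2)-J_\alpha[(\Delta a)f](t^2).
\end{equation}
Define
$$
a_0=\tfrac12\pi^{\frac{1-n}2}\Theta^{-1/2},\qquad
a_j(y)=\tfrac14\Theta(y)^{-1/2}\int_0^1v^{j-1}\big(\Theta^{1/2}\Delta a_{j-1}\big)(vy)\dd v\quad(j\ge1).
$$
These functions are smooth in $(x,y)$ as long as $d$ is less than the injectivity radius. They satisfy $L_{\alpha_0}a_0=0$ and $L_{\alpha_j}a_j=\Delta a_{j-1}$.

Choose an integer $k>n/2+2$, and then $N$ with $\alpha_N>k$. Let $\Phi(t)=\sum_{j=0}^NJ_{\alpha_j}[a_jf](t^2)$. The sum of the identities \eqref{eq:box} telescopes to
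$$
\Phi''+\mu^2\Phi=-\int_ME(t,x,y)f(y)\dd y,\qquad E=(\Delta a_N)\,\chi^{\alpha_N}(t^2-d^2),
$$
and $E\in C^k([0,\epsilon]\times M\times M)$. By \eqref{eq:J}, the $j$-th term of $\Phi$ is $t^{2j+1}$ times a smooth function of $t^2$. For $j=0$ the beta integral shows that this function equals $\pi^{n/2}a_0(x,x)f(x)/\Gamma(3/2)=f(x)$ at the origin. Hence $\Phi(0)=0$ and $\Phi'(0)=f(x)$.

Solving the ordinary differential equation for $\Phi$, we obtain the identity of Lemma \ref{lem:had} with $u=t^2$ and
$$
r(t,x,\cdot)=\int_0^t\frac{\sin\big((t-t')\sqrt{-\Delta}\big)}{\sqrt{-\Delta}}\,E(t',x,\cdot)\dd t' .
$$
By the spectral theorem, $r$ and $\partial_tr$ are continuous functions of $(t,x)$ with values in $H^k(M)$, and $\partial_t^2r=E+\Delta r$ is continuous with values in $H^{k-2}(M)$. Since $H^{k-2}(M)\subset C(M)$, the lemma follows. \qed

\end{document}
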